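# A normalized coupled-product for arbitrary probability densities, and its uniqueness

Claude

*Autonomous unpublished manuscript*

## Abstract

The coupled-product of nonextensive statistical mechanics builds the multivariate coupled-Gaussian from univariate factors, but only after their normalization is removed. For other operands it need not have the correct marginals. A product of arbitrary probability densities is constructed here which is normalized, has its operands as marginals, and is commutative, associative and monotone. All products with these properties are classified, with no continuity assumption. For each coupling $\kappa\ge0$, exactly one of them combines two standard coupled-Gaussians into the bivariate coupled-Gaussian. For negative coupling there is none. The construction rests on an inversion theorem: for any prescribed law of the inverse temperature, every density is the superstatistical mixture of an energy function which is unique up to a constant. These energies add under the product.

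## 1. Introduction

Nelson [1] modified the $q$-product [2, 3] so that it accounts for dimension. Let $\kappa_d=\kappa/(1+d\kappa)$. For $\kappa>0$ and operands $u_i=(1+\kappa Q_i)^{-1/(2\kappa_{d_i})}$ with $Q_i\ge0$, his coupled-product is

$$u_1\otimes u_2=\left(u_1^{-2\kappa_{d_1}}+u_2^{-2\kappa_{d_2}}-1\right)^{-1/(2\kappa_{d_1+d_2})}=(1+\kappa Q_1+\kappa Q_2)^{-1/(2\kappa_{d_1+d_2})}. \tag{1.1}$$

His main result is that this operation turns unnormalized univariate coupled-Gaussians into an unnormalized multivariate one. He leaves normalization as a separate step, and asks whether another constraint would make the canonical parameters additive.

The purpose of this paper is to extend (1.1) to a product on all probability densities and to show that the extension is forced. First, every density is assigned an energy, without moment or regularity assumptions (Theorem 1). Second, all commutative, associative and monotone products with correct marginals are determined (Theorem 2). Third, one bivariate identity selects a unique product for each $\kappa\ge0$ (Theorem 3). Fourth, for continuous operands this product agrees with (1.1), after normalization, whenever (1.1) has the correct marginals (Lemma 5).

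Mixing Gibbs densities over a random inverse temperature is the superstatistics of Beck and Cohen [4], where the gamma law is known to give the coupled-Gaussian. Its inverse problems, such as [5], take the energy as given. Here the temperature law is given and the energy is unknown. On a finite set this is the known inversion of mixed logit shares [6].

Joint laws with arbitrary multivariate marginals can be built from linkages [7] or vector copulas [8]. These leave a free choice of dependence and need not be monotone in the sense used here. The closest characterization is due to Sandomirskiy, Sung, Tamuz and Wincelberg [9]. They show that a monotone, continuous choice rule with consistent marginals on product menus is a mixture of logit rules. The principle that marginal consistency and monotonicity force mixtures of exponential weights is theirs. Their menus are finite and carry given additive payoffs. In the present problem no payoffs are given, the state spaces are continuous, and continuity is not assumed. Additional solutions then appear, which resemble the ordinal sums in Ling's representation of associative functions [10].

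## 2. Definitions of the admissible products and related algebra

A *density* is a probability density on some $\mathbb R^n$, $n\ge1$. Functions and sets are compared up to Lebesgue null sets, and $|A|$ is Lebesgue measure. The ordinary product is $(f\times g)(x,y)=f(x)g(y)$. A function $p$ *follows* $f$ if $f(x)\le f(x')$ implies $p(x)\le p(x')$ for almost every pair $(x,x')$.

**Definition 1 Admissible Product:** An *admissible product* assigns to any densities $f$ on $\mathbb R^m$ and $g$ on $\mathbb R^n$ a density $f\boxtimes g$ on $\mathbb R^{m+n}$ such that

- (P1) the marginals of $f\boxtimes g$ are $f$ and $g$;
- (P2) $(f\boxtimes g)(x,y)=(g\boxtimes f)(y,x)$;
- (P3) $(f\boxtimes g)\boxtimes h=f\boxtimes(g\boxtimes h)$;
- (P4) for almost every $y$, the function $(f\boxtimes g)(\cdot,y)$ follows $f$.

The operation (1.1) has the last three properties on its operands. No pointwise rule $\phi(f(x),g(y))$ other than the ordinary product satisfies (P1), since uniform densities of heights $a$ and $b$ force $\phi(a,b)=ab$. A different product must therefore depend on each density as a whole.

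Put $V_f(x)=|\{f\ge f(x)\}|$. This is positive almost everywhere, because its zeros lie in a countable union of null superlevel sets of $f$. If a density $p$ follows $f$, integration over $\{f\ge f(x)\}$ gives

$$p(x)\le 1/V_f(x). \tag{2.1}$$

**Definition 2 Energy:** Let $w$ be a probability measure on $(0,\infty)$. A measurable function $H$ with values in $(-\infty,\infty]$ is a *$w$-energy* of $f$ if $Z(\beta)=\int e^{-\beta H}dx$ is finite and positive for $w$-almost every $\beta$, and

$$f(x)=\int p_\beta(x)\,w(d\beta),\qquad p_\beta=\frac{e^{-\beta H}}{Z(\beta)}. \tag{2.2}$$

The right side of (2.2) is strictly decreasing in $H(x)$ wherever it is finite. Hence $H$ is a strictly decreasing function of $f$, and is infinite exactly where $f=0$.

**Theorem 1** For every $w$, every density has a $w$-energy, and it is unique up to an additive constant.

*Proof. Uniqueness.* Let $H,H'$ be two energies. On $\{f>0\}$ put $a=H-H'$, and put $b=\beta^{-1}\log(Z'/Z)$. Then $p_\beta(x)/p'_\beta(x)=e^{\beta(b(\beta)-a(x))}$. The two families have equal integrals in $x$ and equal integrals in $\beta$, so

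$$\iint (p_\beta(x)-p'_\beta(x))\,(\arctan b(\beta)-\arctan a(x))\,dx\,w(d\beta)=0.$$

Both factors have the sign of $b(\beta)-a(x)$. Thus $a(x)=b(\beta)$ for almost every pair, and $a$ is constant.

*Existence for simple densities.* Let $f$ take the positive values $s_1,\dots,s_k$ on sets of measures $m_1,\dots,m_k>0$, and let $M=\sum m_j$. For $h\in\mathbb R^k$ define

$$\Phi(h)=\sum_j s_jm_jh_j+\int\frac1\beta\log\Big(\sum_j\frac{m_j}{M}e^{-\beta h_j}\Big)w(d\beta).$$

The integrand lies between $-\max h_j$ and $-\min h_j$, and its partial derivatives are bounded by one. So $\Phi$ is finite and continuously differentiable. It is unchanged when a constant is added to every $h_j$. If $\min h_j=0$ and $\max h_j=R$, then with $C=\log(M/\min m_j)$,

$$\Phi(h)\ge R\left(\min_j s_jm_j-\int\min\Big(1,\frac{C}{R\beta}\Big)w(d\beta)\right).$$

By dominated convergence this tends to infinity with $R$. Hence $\Phi$ has a minimizer. The equations $\partial_j\Phi=0$ are (2.2), with $H=h_j$ on the $j$-th set and $H=\infty$ elsewhere.

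*Existence in general.* For large $n$, let $g_n$ be the normalization of $\min(n,2^{-n}\lfloor2^nf\rfloor)$. Let $H_n$ be its energy, with Gibbs densities $p_{n,\beta}$. Remove a null set from $\{f>0\}$ to obtain a set $X$ on which $V_f>0$, $g_n\to f$, each $H_n$ is a nonincreasing function of $f$, and (2.2) holds pointwise for each $g_n$. Then $p_{n,\beta}(x)\le1/V_f(x)$ for all $x\in X$ and all $\beta$. For $x,x'\in X$ and large $n$, it follows that

$$g_n(x')\le\frac1{V_f(x)}\int e^{-\beta(H_n(x')-H_n(x))}\,w(d\beta). \tag{2.3}$$

The left side tends to $f(x')>0$, so $H_n(x')-H_n(x)$ is eventually bounded above. The roles of $x$ and $x'$ can be exchanged. Normalize by $H_n(x_0)=0$ at a fixed $x_0\in X$. Helly's selection theorem for monotone functions gives a subsequence converging at every point of $X$ to a finite function $H$. Set $H=\infty$ off $X$.

The functions $c_n(\beta)=p_{n,\beta}(x_0)$ are uniformly bounded, so a further subsequence converges weakly in $L^2(w)$ to some $c\ge0$. Put $p_\beta=c(\beta)e^{-\beta H}$. For fixed $x\in X$, the factors $e^{-\beta H_n(x)}$ converge uniformly on bounded sets of $\beta$. The bound $1/V_f(x)$ controls the contribution of large $\beta$. Therefore, for every Borel set $B$,

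$$\int_B p_{n,\beta}(x)\,w(d\beta)\longrightarrow\int_Bp_\beta(x)\,w(d\beta).$$

Taking $B=(0,\infty)$ gives $f=\int p_\beta\,w(d\beta)$. Fatou's lemma gives $\int_B\int p_\beta\,dx\,w(d\beta)\le w(B)$, so $\int p_\beta\,dx\le1$ for almost every $\beta$. The $w$-average of these integrals is $\int f=1$, so they equal one almost everywhere. Thus $c=1/Z$, and $H$ is an energy. $\square$

**Definition 3 Thermal Product:** Given densities $f,g$ with $w$-energies $H_f,H_g$, their *thermal product* is

$$(f\boxtimes_wg)(x,y)=\int\frac{e^{-\beta(H_f(x)+H_g(y))}}{Z_f(\beta)Z_g(\beta)}\,w(d\beta). \tag{2.4}$$

By Theorem 1, the energy of $f\boxtimes_wg$ is $H_f(x)+H_g(y)$, up to a constant. Multiplying $\beta$ by a positive constant rescales the energies and leaves the product unchanged. A point mass $w$ gives the ordinary product.

Further products arise by cutting densities into horizontal slices. For $0<u<1$, let $t_f(u)$ be the solution of $\int(f-t)_+dx=u$. It is continuous and strictly decreasing in $u$. Set $t_f(0)=\infty$ and $t_f(1)=0$. Let $A_u=\{f>t_f(u)\}$, and for $0<u<1$ let $L_uf$ be the uniform density on $A_u$. Since $du=-|\{f>t\}|\,dt$,

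$$\int_0^cL_uf\,du=(f-t_f(c))_+. \tag{2.5}$$

For $I=(a,b)$ put $L_If=|I|^{-1}\int_IL_uf\,du$. This density is a nondecreasing function of $f$. It vanishes off $A_b$ and is maximal on $A_a$, where *maximal* means equal to its essential supremum.

**Definition 4 Ordinal Sum:** A *profile* $\mathcal W$ is an open set $\mathcal O\subset(0,1)$ together with a probability measure $w_I$ on $(0,\infty)$ for each component $I$ of $\mathcal O$. Its *ordinal sum* is

$$f\boxtimes_{\mathcal W}g=\sum_I|I|\;(L_If)\boxtimes_{w_I}(L_Ig)+\int_{(0,1)\setminus\mathcal O}L_uf\times L_ug\,du. \tag{2.6}$$

The thermal products are the case $\mathcal O=(0,1)$.

A probabilistic form of (2.6) is convenient. A *label* for $\mathcal W$ is a random pair $(U,\beta)$, where $U$ is uniform on $(0,1)$ and $\beta$ has conditional law $w_I$ given $U\in I$. Define a random density $p^f$ as follows. If $U\notin\mathcal O$, let $p^f=L_Uf$. If $U\in I$, let $p^f$ be the Gibbs density at $\beta$ of the $w_I$-energy of $L_If$. Then $p^f$ follows $f$, and

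$$\mathbb E\,p^f=f,\qquad f\boxtimes_{\mathcal W}g=\mathbb E\,[p^f\times p^g]. \tag{2.7}$$

Write $p\prec p'$ if $p'$ is maximal on $\{p>0\}$. A jointly measurable random density $p$ is *compatible* with the label if the following hold almost surely for an independent copy $(U',\beta',p')$ of $(U,\beta,p)$:

- if $U,U'$ lie in one component of $\mathcal O$, then $p'\propto p^{\beta'/\beta}$;
- otherwise, $U<U'$ implies $p\prec p'$.

Each of these two relations holds between ordinary products exactly when it holds between their corresponding factors.

**Lemma 1** A random density $p$ with $\mathbb E\,p=f$ is compatible with the label if and only if $p=p^f$ almost surely.

*Proof.* The first condition holds for $p^f$ by construction. If $U<U'$ are not in one component, some $c\in[U,U']$ lies outside $\mathcal O$. Then $p^f$ vanishes off $A_c$ at the label $U$ and is maximal on $A_c$ at the label $U'$. So $p^f$ is compatible.

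Conversely, let $p$ be compatible and fix $c\in(0,1)\setminus\mathcal O$. Put $f^-=\mathbb E[p;U<c]$ and $f^+=\mathbb E[p;U>c]$. On $\{U<c<U'\}$ one has $p\prec p'$. Averaging over the first copy shows that, almost surely on $\{U>c\}$, the density $p$ is maximal on $\{f^->0\}$. Hence $f^+$ equals $t=\mathbb E[\|p\|_\infty;U>c]$ on that set and is at most $t$ everywhere. It follows that $f^-=(f-t)_+$. Since $\int f^-=c$, the level is $t=t_f(c)$. Thus

$$\mathbb E[p;U<c]=(f-t_f(c))_+. \tag{2.8}$$

Moreover, almost surely $p$ vanishes off $A_c$ if $U<c$, and is maximal on $A_c$ if $U>c$.

Apply this to a countable dense subset of $(0,1)\setminus\mathcal O$. Almost surely on $\{U\notin\mathcal O\}$, the point $U$ is a limit of that subset from both sides. Then $p$ is maximal on $\{f>t_f(U)\}$ and vanishes off $\{f\ge t_f(U)\}$. These sets differ by a null set except for countably many values of $U$, so $p=L_Uf$.

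For a component $I$, equations (2.5) and (2.8) give $\mathbb E[p\mid U\in I]=L_If$. By Fubini's theorem there is a fixed outcome $(\beta_*,p_*)$ such that $p\propto p_*^{\beta/\beta_*}$ almost surely on $\{U\in I\}$. So $-\beta_*^{-1}\log p_*$ is a $w_I$-energy of $L_If$. Its uniqueness gives $p=p^f$. $\square$

**Lemma 2** Every ordinal sum is admissible.

*Proof.* Properties (P1), (P2) and (P4) follow from (2.7). The random density $p^f\times p^g$ is compatible, so Lemma 1 gives

$$p^{f\boxtimes_{\mathcal W}g}=p^f\times p^g. \tag{2.9}$$

Both sides of (P3) therefore equal $\mathbb E[p^f\times p^g\times p^h]$. $\square$

## 3. The classification of admissible products

The converse of Lemma 2 uses de Finetti's theorem in the following form [11, §3]. Suppose the joint law of finitely many infinite sequences of random vectors is invariant under separate finite permutations of each sequence. Then there are random probability measures $\mu_i$, with a unique joint law, given which all the vectors are independent and those of the $i$-th sequence have law $\mu_i$.

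The next lemma shows that (P4) makes these measures absolutely continuous. The use of predictive densities for this purpose follows [12].

**Lemma 3** Let $\boxtimes$ be admissible and let $f_0,f_1,f_2$ be densities. There are random densities $p_0,p_1,p_2$ such that, for all integers $n_0,n_1,n_2\ge0$ not all zero, the random density

$$p_0^{\times n_0}\times p_1^{\times n_1}\times p_2^{\times n_2}$$

has mean $K=f_0^{\boxtimes n_0}\boxtimes f_1^{\boxtimes n_1}\boxtimes f_2^{\boxtimes n_2}$ and almost surely follows $K$.

*Proof.* By (P1)–(P3), the densities $K$ are consistent under deletion of factors and symmetric within each group. Kolmogorov's extension theorem gives three sequences to which de Finetti's theorem applies. Let $\mu_0,\mu_1,\mu_2$ be the resulting random measures.

Fix $n_0,n_1,n_2$. Form disjoint blocks $Y_0,Y_1,\dots$, each containing $n_i$ vectors from the $i$-th sequence. The blocks are conditionally independent with common law $\nu=\mu_0^{\times n_0}\times\mu_1^{\times n_1}\times\mu_2^{\times n_2}$, and any $k$ of them have density $K^{\boxtimes k}$. The conditional density of $Y_0$ given $Y_1,\dots,Y_k$ is

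$$r_k(z)=\frac{(K\boxtimes K^{\boxtimes k})(z,Y_1,\dots,Y_k)}{K^{\boxtimes k}(Y_1,\dots,Y_k)}.$$

By (P4) it almost surely follows $K$. By (P1) and (2.1), for almost every $z$ the sequence $r_k(z)$ is a martingale with mean $K(z)$, bounded by $1/V_K(z)$. Its limit $r(z)$ therefore has mean $K(z)$, and $r$ follows $K$.

Fatou's lemma gives $\int r\le1$, while $\mathbb E\int r=1$. So $r$ is almost surely a density, and Scheffé's lemma gives $r_k\to r$ in $L^1$. For each Borel set $B$, martingale convergence also gives

$$\int_Br_k=\mathbb E[\nu(B)\mid Y_1,\dots,Y_k]\to\nu(B),$$

since the law of large numbers makes $\nu(B)$ a function of $Y_1,Y_2,\dots$. Hence $\nu$ has density $r$. Blocks consisting of one vector give the densities $p_i$, and general blocks give the statement. $\square$

The second ingredient is a variant of the complete passivity argument which characterizes Gibbs states [13, 14].

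**Lemma 4** Let $P,P'$ be densities on the same space. Suppose that, for every $n$, the densities $P^{\times n}$ and $P'^{\times n}$ follow a common function. Then $P'\propto P^r$ for some $0<r<\infty$, or $P\prec P'$, or $P'\prec P$.

*Proof.* Let $\mathcal R\subset[0,\infty)^2$ be the essential range of $(P,P')$. For any points $(a_i,a_i')$ and $(b_i,b_i')$ of $\mathcal R$, $1\le i\le n$,

$$\Big(\prod a_i-\prod b_i\Big)\Big(\prod a_i'-\prod b_i'\Big)\ge0. \tag{3.1}$$

Otherwise $P^{\times n}$ and $P'^{\times n}$ would be oppositely ordered on a set of pairs of positive measure.

Suppose $(s,0)\in\mathcal R$ with $s>0$. Take $(a,a')\in\mathcal R$ with $a'>0$, and any $(b,b')\in\mathcal R$. Compare $n$ copies of $(a,a')$ with one copy of $(s,0)$ and $n-1$ copies of $(b,b')$. Then (3.1) gives $a^n\ge sb^{n-1}$ for all $n$, so $a\ge b$. Thus $P'\prec P$. In the same way, $(0,s)\in\mathcal R$ with $s>0$ gives $P\prec P'$.

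In the remaining case, $P$ and $P'$ are positive on the same set. Take coordinatewise logarithms of the nonzero points of $\mathcal R$. By (3.1), every integer combination of their differences lies in the closed cone $\{(\xi,\eta):\xi\eta\ge0\}$. By scaling and closure, so does every real combination. The differences therefore lie on one line through the origin inside this cone. A line of finite positive slope $r$ gives $P'\propto P^r$. A coordinate axis means that one density is constant on the common support, which gives one of the other two relations. $\square$

**Theorem 2** The admissible products are exactly the ordinal sums (2.6). The product determines $\mathcal O$, and determines each $w_I$ up to multiplication of $\beta$ by a positive constant.

*Proof.* By Lemma 2 it remains to represent a given admissible product $\boxtimes$. Apply Lemma 3 to the reference density $f_0(y)=e^{-y}1_{\{y>0\}}$ and to arbitrary $f_1,f_2$. Write $q=p_0$ and $P=q\times p_1\times p_2$. The law of $q$ is determined by the powers $f_0^{\boxtimes n}$, so it does not depend on $f_1,f_2$. Let primes denote an independent copy. By Lemma 3, the pair $P,P'$ almost surely satisfies the hypothesis of Lemma 4.

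*Ordering the outcomes.* The density $q$ vanishes on the negative axis and follows $f_0$. It thus has a nonincreasing, right-continuous version on $(0,\infty)$. Let $S$ be the length of the interval on which $q$ is maximal, and $T$ the length of $\{q>0\}$. Then $0\le S\le T\le\infty$. Put

$$\tau=\arctan S+\arctan T.$$

No fixed uniform density on an interval $(0,t)$ is taken by $q$ with positive probability, since that would give $f_0=\mathbb E\,q$ a jump at $t$.

If $P'\propto P^r$, then $(S,T)=(S',T')$. If $P\prec P'$, then $S\le T\le S'\le T'$. In that case $\tau<\tau'$ unless $q$ and $q'$ are the same uniform density, which has probability zero. Lemma 4 now gives, almost surely,

$$\tau=\tau'\ \Rightarrow\ P'\propto P^r\text{ for some }r\in(0,\infty),\qquad \tau<\tau'\ \Rightarrow\ P\prec P'. \tag{3.2}$$

*Constructing the label.* Let $F$ be the distribution function of $\tau$, with atoms $\tau_j$. Let $\mathcal O$ be the union of the disjoint intervals $I_j=(F(\tau_j-),F(\tau_j))$. With an independent uniform variable $\xi$, put

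$$U=F(\tau-)+\xi\,(F(\tau)-F(\tau-)).$$

Then $U$ is uniform, and $\{U\in I_j\}=\{\tau=\tau_j\}$ almost surely.

On this event, (3.2) and Fubini's theorem show that $q$ is almost surely proportional to a positive power of one fixed density $q_j$. This density is not uniform, by the remark above. Choose points with $q_j(y_j)>q_j(z_j)>0$, and define

$$\beta=\log\big(q(y_j)/q(z_j)\big)\in(0,\infty)\quad\text{on }\{U\in I_j\}. \tag{3.3}$$

Let $w_{I_j}$ be the conditional law of $\beta$ there. The resulting profile $\mathcal W$ is constructed from the law of $q$ alone, so the same profile serves for all $f_1,f_2$.

If $U,U'$ lie in one component, the exponent in (3.2) is $r=\beta'/\beta$. Otherwise, $U<U'$ almost surely implies $\tau<\tau'$. Hence $P$ is compatible with the label, and so are its factors. Lemmas 1 and 3 give

$$f_1\boxtimes f_2=\mathbb E[p_1\times p_2]=\mathbb E[p^{f_1}\times p^{f_2}]=f_1\boxtimes_{\mathcal W}f_2.$$

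*Uniqueness of the profile.* Start from any ordinal sum. By (2.9) and the uniqueness in de Finetti's theorem, $q$ has the law of $p^{f_0}$. Put $y(u)=|A_u|$ for the density $f_0$, a strictly increasing function of $u$. Then $(S,T)=(y(U),y(U))$ off $\mathcal O$, and $(S,T)=(y(a),y(b))$ on a component $(a,b)$. So $\tau$ is a nondecreasing function of $U$ whose intervals of constancy are exactly the components. The construction therefore recovers $\mathcal O$. On each component, (3.3) recovers the original $\beta$ up to a positive factor. $\square$

## 4. The multivariate coupled-Gaussian distribution

### 4.1. Definition of the normalized coupled-product

In the parameterization of [1], the coupled-Gaussian on $\mathbb R^d$ with $\kappa>-1/d$ is the density

$$G_\kappa^{(d)}(x;\mu,\Sigma)\propto(1+\kappa Q(x))_+^{-1/(2\kappa_d)},\qquad Q(x)=(x-\mu)^\top\Sigma^{-1}(x-\mu). \tag{4.1}$$

The value $\kappa=0$ denotes the Gaussian. Omitted parameters are $\mu=0$ and the identity matrix.

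**Definition 5 Normalized Coupled-Product:** For $\kappa>0$, let $w_\kappa$ be the gamma law with shape and rate $1/(2\kappa)$. Let $w_0$ be the point mass at one. The *normalized coupled-product* $\boxtimes_\kappa$ is the thermal product (2.4) with $w=w_\kappa$.

**Lemma 5** Let $\kappa,d_1,d_2>0$. Let $u_1,u_2$ be operands of (1.1) with finite positive integrals, and let $f_i=u_i/\int u_i$. Suppose there are constants $c_i>0$ with

$$|\{Q_i\le s\}|=c_is^{d_i/2}\qquad(s\ge0,\ i=1,2). \tag{4.2}$$

Then $Q_i/2$ is a $w_\kappa$-energy of $f_i$, and $f_1\boxtimes_\kappa f_2\propto u_1\otimes u_2$. Conversely, if $u_1,u_2$ are continuous and $u_1\otimes u_2$ is proportional to a density with marginals $f_1,f_2$, then (4.2) holds.

*Proof.* Condition (4.2) gives $\int e^{-\beta Q_i/2}dx\propto\beta^{-d_i/2}$. For every $d>0$, the gamma integral gives

$$\int\beta^{d/2}e^{-\beta Q/2}\,w_\kappa(d\beta)\propto(1+\kappa Q)^{-1/(2\kappa_d)}.$$

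Taking $d=d_i$ identifies the energies. Taking $d=d_1+d_2$ and $Q=Q_1+Q_2$ evaluates (2.4).

For the converse put $\gamma=1/(2\kappa_{d_1+d_2})$. The condition on the first marginal is

$$\int(s+\kappa Q_2(y))^{-\gamma}dy=Cs^{-\gamma+d_2/2} \tag{4.3}$$

at $s=1+\kappa Q_1(x)$, for almost every $x$ with $u_1(x)>0$. Since $u_1$ is continuous, integrable and nonzero, these values of $s$ are dense in an interval. Both sides are analytic for $s>0$, so (4.3) holds for all $s>0$.

Up to positive constants, the left side is the Laplace transform of $t^{\gamma-1}\int e^{-t\kappa Q_2}dy$, and the right side is that of $t^{\gamma-d_2/2-1}$. Uniqueness of Laplace transforms gives $\int e^{-t\kappa Q_2}dy\propto t^{-d_2/2}$. A second application gives (4.2) for $i=2$. The other marginal gives it for $i=1$. $\square$

The lemma also answers the question in [1] about additive parameters. When normalization is imposed separately at each $\beta$, both the energy and $\log Z(\beta)$ add under the product. If the energies are linear in canonical parameters, the parameters of the joint density are those of its factors placed side by side.

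### 4.2. Constructing the multivariate coupled-Gaussian, and uniqueness of the construction

**Theorem 3** For each $\kappa\ge0$, exactly one admissible product satisfies

$$G_\kappa^{(1)}\boxtimes G_\kappa^{(1)}=G_\kappa^{(2)}. \tag{4.4}$$

It is $\boxtimes_\kappa$. For all dimensions, locations and positive definite scale matrices,

$$G^{(m)}_\kappa(\cdot\,;\mu_1,\Sigma_1)\boxtimes_\kappa G^{(n)}_\kappa(\cdot\,;\mu_2,\Sigma_2)=G^{(m+n)}_\kappa\big(\cdot\,;(\mu_1,\mu_2),\Sigma_1\oplus\Sigma_2\big). \tag{4.5}$$

For $-1/2<\kappa<0$, no product with properties (P1)–(P3) satisfies (4.4).

*Proof.* Lemma 2 shows that $\boxtimes_\kappa$ is admissible. Positive definite quadratic forms satisfy (4.2), so Lemma 5 gives (4.5) for $\kappa>0$. The case $\kappa=0$ is the ordinary product of Gaussians.

Now let an admissible product satisfy (4.4) with $\kappa\ge0$. By Theorem 2 it is an ordinal sum. Write $G=G_\kappa^{(1)}$ and $G_2=G_\kappa^{(2)}$, so that $p^{G_2}=p^G\times p^G$ by (2.9).

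Suppose some $c\in(0,1)$ lies outside $\mathcal O$. Let $A$ be the interval $\{G>t_G(c)\}$, and let $t=t_{G_2}(c)$. The density $p^{G_2}$ vanishes off $A\times A$ when $U<c$, and is maximal on $A\times A$ when $U>c$. By (2.8), $(G_2-t)_+$ then vanishes off $A\times A$, and $\min(G_2,t)$ is maximal on $A\times A$. Hence, up to null sets,

$$\{G_2>t\}\subset A\times A\subset\{G_2\ge t\}.$$

This makes a disc equal to a square, which is impossible. So $\mathcal O=(0,1)$ and the product is a thermal product $\boxtimes_w$.

An energy is a strictly decreasing function of its density. The energies of $G$ and $G_2$ therefore have the forms $h(x^2)$ and $k(x^2+y^2)$, where $h,k$ are finite and strictly increasing on $(0,\infty)$. Take right-continuous versions. Additivity of energies gives, after a constant is adjusted,

$$h(s)+h(s')=k(s+s')$$

for almost all $s,s'>0$. Limits from the right extend this to all $s,s'>0$. Thus $h(s)+h(s')=2h((s+s')/2)$, and a monotone solution of this equation is affine. After rescaling $\beta$, the energy of $G$ is $x^2/2$, so

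$$G(x)=\int\sqrt{\beta/2\pi}\;e^{-\beta x^2/2}\,w(d\beta).$$

The same identity holds for $w_\kappa$. Uniqueness of Laplace transforms gives $w=w_\kappa$.

Finally let $-1/2<\kappa<0$, and suppose (P1)–(P3) hold. The powers of $G$ define an infinite exchangeable sequence, directed by a random measure $\mu$. Let $B=\{x:x^2>1/(2|\kappa|)\}$. Then

$$\int_{B\times B}G\boxtimes G=\mathbb E\,\mu(B)^2\ge\Big(\int_BG\Big)^2>0.$$

But $G_2$ is supported in the disc $x^2+y^2\le1/|\kappa|$, which does not meet $B\times B$. So (4.4) fails. $\square$

Monotonicity cannot be dropped from the uniqueness statement. The following example is a vector copula construction in the sense of [8]. Fix $\kappa>0$. By McCann's theorem [15], there is an almost everywhere unique gradient of a convex function, $\nabla\varphi_f$, which transports $G_\kappa^{(m)}$ to a given density $f$ on $\mathbb R^m$. Combine $f$ and $g$ by transporting $G_\kappa^{(m+n)}$ with the map $(\nabla\varphi_f,\nabla\varphi_g)$. The image has a density, and (P1), (P2) and (4.4) hold. This map is itself the gradient of a convex function, so it is the map assigned to the combined density, which gives (P3). Two uniform densities on $(0,1)$, however, combine into the nonconstant density of the Student copula. This violates (P4).

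## 5. Conclusion

The coupled-product extends to a normalized product of arbitrary densities, equation (2.4), which preserves marginals and adds energies. Every admissible product is an ordinal sum (2.6) of thermal products and products of uniform layers. For $\kappa\ge0$, the single identity (4.4) removes all remaining freedom and yields the normalized multivariate coupled-Gaussian in every dimension. The compact-support constructions of [1] remain valid for a bounded number of factors, but cannot belong to a commutative, associative and marginal-preserving product on all densities.

The energy of a general density is determined implicitly by (2.2), and no closed form is claimed outside the case (4.2). Conditional versions of the product, which the coupled Bayesian networks proposed in [1] would require, are not treated here.

## References

[1] K. P. Nelson, A definition of the coupled-product for multivariate coupled-exponentials, Physica A 422 (2015) 187–192.

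[2] L. Nivanen, A. Le Méhauté, Q. A. Wang, Generalized algebra within a nonextensive statistics, Rep. Math. Phys. 52 (2003) 437–444.

[3] E. P. Borges, A possible deformed algebra and calculus inspired in nonextensive thermostatistics, Physica A 340 (2004) 95–101.

[4] C. Beck, E. G. D. Cohen, Superstatistics, Physica A 322 (2003) 267–275.

[5] S. Davis, Reconstruction of the superstatistical temperature distribution from single-particle kinetic energies, arXiv:2609.15466.

[6] S. Berry, Estimating discrete-choice models of product differentiation, RAND J. Econ. 25 (1994) 242–262.

[7] H. Li, M. Scarsini, M. Shaked, Linkages: a tool for the construction of multivariate distributions with given nonoverlapping multivariate marginals, J. Multivariate Anal. 56 (1996) 20–41.

[8] Y. Fan, M. Henry, Vector copulas, arXiv:2009.06558.

[9] F. Sandomirskiy, P. H. Sung, O. Tamuz, B. Wincelberg, A separability foundation for random coefficients logit, arXiv:2312.04827.

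[10] C.-H. Ling, Representation of associative functions, Publ. Math. Debrecen 12 (1965) 189–212.

[11] D. Aldous, Exchangeability and related topics, Lecture Notes in Mathematics 1117, Springer, 1985, 1–198.

[12] P. Berti, L. Pratelli, P. Rigo, Exchangeable sequences driven by an absolutely continuous random measure, Ann. Probab. 41 (2013) 2090–2102.

[13] W. Pusz, S. L. Woronowicz, Passive states and KMS states for general quantum systems, Comm. Math. Phys. 58 (1978) 273–290.

[14] A. Lenard, Thermodynamical proof of the Gibbs formula for elementary quantum systems, J. Stat. Phys. 19 (1978) 575–586.

[15] R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, Duke Math. J. 80 (1995) 309–323.
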